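# Levi's parametrix, one frequency at a time: a short proof of Shao's generation theorem on singular manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved that ρ-elliptic operators of any even order on tensor bundles over a singular manifold generate analytic semigroups on weighted little Hölder spaces. We prove this directly from the definitions, without quoting any elliptic estimate. We apply Levi's frozen-coefficient kernel to each dyadic block of the data. The resulting parametrix gains the full number of derivatives on every Hölder space, and its errors are absolutely summable. The same kernel gives uniqueness.

## 1. Introduction

### 1.1 The theorem

Let $(M,g;\rho)$ be an $m$-dimensional singular manifold in the sense of Amann [2], without boundary as in [12, §3]. We use only the following part of the definition. There is an atlas $\varphi_\kappa:O_\kappa\to Q=(-1,1)^m$, with inverses $\psi_\kappa$, such that the following hold uniformly in $\kappa$, where $\rho_\kappa=\rho(\psi_\kappa(0))$.

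* **(M1)** No point lies in more than $N$ patches, and for some $r<1$ the sets $\psi_\kappa(rQ)$ cover $M$.
* **(M2)** The transition maps have bounded derivatives of each order.
* **(M3)** $\rho\sim\rho_\kappa$ on $O_\kappa$. The matrices $\rho_\kappa^{-2}\psi_\kappa^*g$ are uniformly positive definite and bounded in every $C^k(Q)$.

Fix a tensor type $(\sigma,\tau)$ and $\vartheta\in\mathbb R$. Real fields and operators are complexified. For an integer $k\ge0$, the space $BC^{k,\vartheta}$ consists of the $C^k$ fields with finite norm
$$\max_{q\le k}\ \sup_M\ \rho^{\vartheta+q+\tau-\sigma}|\nabla^qu|_g .$$
Put $BC^{\infty,\vartheta}=\bigcap_kBC^{k,\vartheta}$. The little space $bc^{t,\vartheta}$ is the closure of $BC^{\infty,\vartheta}$ in $BC^{t,\vartheta}$. For $k<t<k+1$, the space $BC^{t,\vartheta}=(bc^{k,\vartheta},bc^{k+1,\vartheta})_{t-k,\infty}$ is defined by the norm
$$\sup_{\delta>0}\delta^{k-t}K(\delta,u),\qquad K(\delta,u)=\inf_{u=v+w}\big(\|v\|_{bc^{k,\vartheta}}+\delta\|w\|_{bc^{k+1,\vartheta}}\big).$$

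Let $n=2l\ge2$ and
$$A=\sum_{q=0}^n\mathsf C(a_q,\nabla^q\,\cdot\,),$$
where $a_q$ is a $(\sigma+\tau+q,\tau+\sigma)$-tensor field and $\mathsf C$ is complete contraction. The operator is *$s$-regular* if every $a_q$ lies in $bc^{s,0}$. Its principal symbol is the fibre endomorphism $\mathfrak a(p,\xi)\eta=\mathsf C(a_n(p),\eta\otimes(i\xi)^{\otimes n})$. It is *normally $\rho$-elliptic* if
$$\big|(\lambda+\mathfrak a(p,\xi))^{-1}\big|\le\frac{C_e}{|\lambda|+\rho(p)^n|\xi|_{g^*}^n}\qquad(\operatorname{Re}\lambda\ge0,\ \xi\ne0).\tag{1}$$

For $s$-regular operators, (1) follows from *uniform strong $\rho$-ellipticity*, which gives $\operatorname{Re}(\mathfrak a\eta|\eta)_g\ge c\rho^n|\xi|^n|\eta|^2$. Indeed, then $c\rho^n|\xi|^n|\eta|\le|(\lambda+\mathfrak a)\eta|$, while $|\lambda||\eta|\le|(\lambda+\mathfrak a)\eta|+C\rho^n|\xi|^n|\eta|$.

**Theorem.** *Let $s>0$ be a non-integer, $\vartheta\in\mathbb R$ and $\mathfrak F\in\{bc,BC\}$. Let $A$ be normally $\rho$-elliptic with coefficients in $\mathfrak F^{s,0}$. There are $\omega,C>0$ such that, for $\operatorname{Re}\lambda\ge\omega$, the map $\lambda+A:\mathfrak F^{s+n,\vartheta}\to\mathfrak F^{s,\vartheta}$ is an isomorphism and*
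$$|\lambda|\,\|u\|_{\mathfrak F^{s,\vartheta}}+\|u\|_{\mathfrak F^{s+n,\vartheta}}\le C\,\|(\lambda+A)u\|_{\mathfrak F^{s,\vartheta}}.\tag{2}$$
*The constants depend on $A$ only through $C_e$ and bounds for the norms of the $a_q$. In particular, if $A$ is $s$-regular, then*
$$A\in\mathcal H(bc^{s+2l,\vartheta},bc^{s,\vartheta}),$$
*that is, $-A$ with domain $bc^{s+2l,\vartheta}$ generates a strongly continuous analytic semigroup on $bc^{s,\vartheta}$.*

This contains Shao's main theorem [12, Theorem 1.1] and its stronger form [12, Theorem 3.4].

### 1.2 Earlier proofs

Shao [12] follows the scheme of Shao and Simonett [13], who treated $\rho\sim1$. The proof imports Amann's resolvent theorem for variable-coefficient operators on $\mathbb R^m$ [1]. It transfers that theorem to $M$ through retractions of weighted sequence spaces, interpolation of those spaces, two perturbation arguments, and density arguments for the little spaces.

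There are two later treatments on manifolds of bounded geometry. Amann [4] proves parabolic maximal regularity using an anisotropic Fourier multiplier theorem for Besov spaces. Bahuaud, Guenther, Isenberg and Mazzeo [5] give a proof of sectoriality for strongly elliptic operators that is designed to be more approachable. It uses the semiclassical pseudodifferential calculus followed by blow-up arguments.

One can reduce the singular case to bounded geometry by passing to $g/\rho^2$ and conjugating by the weight (compare [3, 5]). That reduction leaves all the analysis in the theorem one then quotes.

### 1.3 What is new

The contribution is the proof. In one chart, write $f=\sum_j\Delta_j^2f$ with dyadic frequency cutoffs $\Delta_j$. Let $A_y$ be the principal part of $A$ frozen at $y$, and let $\Gamma_j(y,\cdot)$ be the convolution kernel of $(\lambda+A_y)^{-1}\Delta_j$. Our parametrix is
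$$\boxed{\;Pf(x)=\sum_{j\ge0}\int\Gamma_j(y,x-y)\,\Delta_jf(y)\,dy.\;}\tag{3}$$
It shortens the argument in three ways.

1. **The kernels are Schwartz functions.** Existence needs only absolute values under the integral sign. No multiplier theorem or Schauder estimate is used, even for constant coefficients.
2. **Derivatives in $x$ never fall on the coefficients.** Thus $P$ maps $C^t$ to $C^{t+n}$ for every non-integer $t>0$, including $t>s$. All $s$ are treated at once. Since $P$ preserves smoothness, it also preserves the little spaces.
3. **There is a single error term.** Freezing errors, lower-order terms and cutoff commutators are estimated together by one series, which tends to $0$ as $|\lambda|\to\infty$. We need no shrinking of patches, interpolation inequality, continuity method or compactness argument.

The ingredients are classical. Freezing at the source point is due to Levi [9]. The identity $f=\sum\Delta_j^2f$ is Calderón's reproducing formula in discrete form (see [8]). Treating rough coefficients scale by scale is the idea behind Bony's calculus [6]. Our uniqueness argument is akin to Littlewood–Paley proofs of a priori estimates, such as [10], and to the pointwise freezing of Chen, Hu and Nguyen [7]. I do not know of an earlier proof of the theorem based on (3).

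Beyond calculus, basic facts on the Fourier transform and the Neumann series, we quote only the textbook criterion for generation [11, §2.1, especially Proposition 2.1.11]:

> **(G)** Let $A$ be densely defined in a Banach space and let $\omega>0$. If $\lambda+A$ has a bounded inverse with $\|\lambda(\lambda+A)^{-1}\|\le C$ for all $\operatorname{Re}\lambda\ge\omega$, then $-A$ generates a strongly continuous analytic semigroup.

All the elliptic analysis is in Section 3. Sections 2 and 4 prove the standard facts about Hölder norms that we need.

## 2. Dyadic blocks

Write $|\cdot|_t$ for the usual $C^t$ norm on $\mathbb R^m$ or on $Q$, so that $|\cdot|_0$ is the supremum norm. Compactly supported functions are extended by zero. Constants in $\lesssim$ may depend on the orders of the norms and derivatives involved. They never depend on $\lambda$, on $j$, on the chart, or on the points considered.

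Choose a real $\phi\in C_c^\infty(\{|\xi|<2\})$ with $\phi=\pi/2$ on $\{|\xi|\le1\}$. Set
$$\chi_0(\xi)=\sin\phi(\xi),\qquad\chi_j(\xi)=\sin\phi(\xi)\cos\phi(2\xi)\quad(j\ge1).$$
For $j\ge1$, the function $\chi_j$ vanishes on $\{|\xi|\le\frac12\}$ and $\chi_j(\xi)^2=\chi_0(\xi)^2-\chi_0(2\xi)^2$. Let $\Delta_j$ be the convolution operator with symbol $\chi_j(2^{-j}\xi)$. For $f\in C^t(\mathbb R^m)$ with $t>0$, and integers $q\ge0$,
$$f=\sum_{j\ge0}\Delta_j^2f,\qquad|\Delta_jf|_q\lesssim2^{jq}|f|_0,\qquad|\Delta_jf|_0\lesssim2^{-jt}|f|_t.\tag{4}$$
The series converges uniformly because its partial sums telescope to an approximate identity. The first bound comes from differentiating the kernel. The second follows from Taylor's formula, since all moments of the kernel vanish when $j\ge1$.

Conversely, let $k<t<k+1$ and suppose $|u_j|_q\le2^{j(q-t)}$ for $q=k,k+1$ and all $j\ge0$. Summing two geometric series gives
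$$\sum_{2^{-j}<\delta}|u_j|_k+\delta\sum_{2^{-j}\ge\delta}|u_j|_{k+1}\lesssim\delta^{t-k}\qquad(\delta>0).\tag{5}$$
So $\sum u_j$ converges in $C^k$. Taking $\delta=|x-x'|$ bounds the increments of its $k$-th derivatives, and hence
$$\Big|\sum_ju_j\Big|_t\lesssim1.\tag{6}$$

## 3. The parametrix in one chart

In this section $A=\sum_{|\alpha|\le n}c_\alpha(x)\partial^\alpha$ has matrix coefficients in $C^s(Q)$. We assume that $\mathfrak a(x,\xi)=\sum_{|\alpha|=n}c_\alpha(x)(i\xi)^\alpha$ satisfies
$$|(\lambda+\mathfrak a(x,\xi))^{-1}|\lesssim(|\lambda|+|\xi|^n)^{-1}\qquad(\operatorname{Re}\lambda\ge1,\ x\in Q,\ \xi\in\mathbb R^m).\tag{7}$$
Fix a closed cube $L\subset Q$ and a smooth real function $\zeta$, supported in $L$, with $\zeta=1$ on $rQ$. Let $\nu\in(0,1)$ be the fractional part of $s$, and put
$$\mu_j=\frac1{|\lambda|+2^{jn}},\qquad\varepsilon(\lambda)=\sum_{j\ge0}2^{j(n-\nu)}\mu_j.$$
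The $j$-th term is at most $2^{-j\nu}$. By dominated convergence, $\varepsilon(\lambda)\to0$ as $|\lambda|\to\infty$.

**Proposition.** *For $\operatorname{Re}\lambda\ge1$ there is a linear operator $P$ on Hölder functions on $\mathbb R^m$ such that*

* **(a)** $|Pf|_{t+n}\lesssim|f|_t$ *for every non-integer $t>0$;*
* **(b)** $|(\lambda+A)(\zeta Pf)-\zeta f|_s\lesssim\varepsilon(\lambda)|f|_s$.

*Moreover,*

* **(c)** *if $u\in C^n(Q)$ and $(\lambda+A)u=0$, then* $|\zeta u|_n\lesssim\varepsilon(\lambda)|u|_n$.

*The constants depend on $A$ only through the constant in (7) and bounds for $|c_\alpha|_s$.*

**Proof.** *The kernel.* For $y\in\mathbb R^m$, let $y^*$ be the point of $L$ nearest to $y$. Let $A_y=\sum_{|\alpha|=n}c_\alpha(y^*)\partial^\alpha$. Writing $h=2^{-j}$, define
$$\gamma_j(y,z)=(2\pi)^{-m}\int e^{iz\cdot\xi}\chi_j(\xi)\big(\lambda+h^{-n}\mathfrak a(y^*,\xi)\big)^{-1}d\xi,\qquad\Gamma_j(y,x)=h^{-m}\gamma_j(y,x/h).$$
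The Fourier transform of $\Gamma_j(y,\cdot)$ is $\chi_j(h\xi)(\lambda+\mathfrak a(y^*,\xi))^{-1}$. Therefore, for $v\in C_c^n(\mathbb R^m)$,
$$(\lambda+A_y)\Gamma_j(y,\cdot)=\text{the kernel of }\Delta_j,\qquad\Gamma_j(y,\cdot)*(\lambda+A_y)v=\Delta_jv.\tag{8}$$

By (7), the inverse matrix $B(\xi)$ in the integrand is $O(\mu_j)$ on $\operatorname{supp}\chi_j$. For $j=0$ this uses $|\lambda|\ge1$. Each $\xi$-derivative of $B$ is also $O(\mu_j)$ there, by induction from $\partial B=-B(h^{-n}\partial\mathfrak a)B$ and $h^{-n}\mu_j\le1$. Integration by parts in $\xi$ gives, for every $\beta$,
$$|\partial_z^\beta\gamma_j(y,z)|\lesssim\mu_j(1+|z|)^{-m-2}.\tag{9}$$

*Proof of (a).* Define $P$ by (3), and let $u_j$ be the $j$-th term. Differentiate under the integral and use (9) and (4). For every integer $q\ge0$,
$$|u_j|_q\lesssim2^{jq}\mu_j|\Delta_jf|_0\lesssim2^{j(q-n-t)}|f|_t.$$
Now (6), with $t+n$ in place of $t$, gives (a). The series converges in $C^n$, so $A$ may be applied term by term.

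*Proof of (b).* Write
$$A(\zeta v)-\zeta A_yv=\sum_{|\alpha|\le n}b_\alpha(x,y)\,\partial^\alpha v.$$
The coefficients $b_\alpha(\cdot,y)$ are supported in $L$. For $|\alpha|=n$ they equal $\zeta(x)(c_\alpha(x)-c_\alpha(y^*))$. Since $|x-y^*|\le|x-y|$ for $x\in L$,
$$|b_\alpha(\cdot,y)|_s\lesssim1\quad(|\alpha|\le n),\qquad|b_\alpha(x,y)|\lesssim|x-y|^\nu\quad(|\alpha|=n).\tag{10}$$
By the first identity in (8), $(\lambda+A)(\zeta u_j)=\zeta\Delta_j^2f+e_j$, where
$$e_j(x)=\sum_\alpha\int b_\alpha(x,y)\,\partial_x^\alpha\Gamma_j(y,x-y)\,\Delta_jf(y)\,dy.$$

We estimate $e_j$ at its own scale. Fix $x_0\in\mathbb R^m$ and substitute $x=x_0+hz$ and $y=x_0+hw$:
$$e_j(x_0+hz)=\sum_\alpha\int\big[h^{-|\alpha|}b_\alpha(x_0+hz,y)\big]\,\big[\partial_z^\alpha\gamma_j(y,z-w)\big]\,\Delta_jf(y)\,dw.$$
Regard the two brackets as functions of $z\in Q$. Every $b\in C^s(\mathbb R^m)$ satisfies
$$\|b(x_0+h\,\cdot)\|_{C^s(Q)}\lesssim|b(x_0)|+h^\nu|b|_s.$$
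Hence the first bracket has $C^s(Q)$ norm $\lesssim h^{\nu-n}(1+|w|)$. For $|\alpha|=n$ this uses both parts of (10). For $|\alpha|<n$ it uses the first part and $h^{-|\alpha|}\le h^{\nu-n}$.

By (9), the second bracket has $C^s(Q)$ norm $\lesssim\mu_j(1+|w|)^{-m-2}$. Since $C^s(Q)$ is an algebra, integration in $w$ gives
$$\|e_j(x_0+h\,\cdot)\|_{C^s(Q)}\lesssim h^{\nu-n}\mu_j|\Delta_jf|_0,$$
uniformly in $x_0$. Undoing the scaling costs a factor $\lesssim h^{-s}$. (For points at distance at least $h$, bound the Hölder quotient by the supremum of the top derivatives times $2h^{-\nu}$.) By (4),
$$|e_j|_s\lesssim h^{\nu-n}\mu_j\,h^{-s}|\Delta_jf|_0\lesssim2^{j(n-\nu)}\mu_j|f|_s.$$
Summing over $j$ proves (b).

*Proof of (c).* Put $v=\zeta u$ and $F_y=(\lambda+A_y)v$. Since $\lambda u=-Au$,
$$F_y=A_y(\zeta u)-\zeta Au=-\sum_{|\alpha|=n}b_\alpha(\cdot,y)\,\partial^\alpha u+H_y.$$
Here $H_y$ contains only derivatives of $u$ of order less than $n$, with coefficients supported in $L$ and bounded in $C^s$. Thus $|H_y|_\nu\lesssim|u|_n$, and (10) gives
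$$|F_y(y)|\lesssim|u|_n,\qquad|F_y(x)-F_y(y)|\lesssim|x-y|^\nu|u|_n.$$
Evaluate the second identity in (8) at the point $y$:
$$\Delta_jv(y)=\int\gamma_j(y,z)\,F_y(y-hz)\,dz.$$
For $j\ge1$ we have $\int\gamma_j(y,z)\,dz=0$, so we may subtract $F_y(y)$ from $F_y(y-hz)$. For $j=0$ we have $h=1$ and no subtraction is needed. In both cases (9) gives $|\Delta_jv|_0\lesssim h^\nu\mu_j|u|_n$. By (4),
$$|v|_n\le\sum_j|\Delta_j^2v|_n\lesssim\sum_j2^{jn}|\Delta_jv|_0\lesssim\varepsilon(\lambda)|u|_n.\qquad\blacksquare$$

## 4. The norms in charts

The facts in this section are due to Amann (see [2] and the account in [12, §2]). We prove them so that no function space theory has to be imported.

For a tensor field $u$, let $u^\kappa=\psi_\kappa^*u$ be its array of components on $Q$. Put
$$\|u\|_t=\sup_\kappa\rho_\kappa^\vartheta|u^\kappa|_t.$$
For a family of arrays $w_\kappa$ supported in $L$, let $G(w_\kappa)=\sum_\kappa\varphi_\kappa^*w_\kappa$ be the sum of the corresponding tensor fields.

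**Lemma 1.** *The sum is locally finite, and $\|G(w_\kappa)\|_t\lesssim\sup_\kappa\rho_\kappa^\vartheta|w_\kappa|_t$ for all $t\ge0$.*

**Proof.** Take a closed cube $L'\subset Q$ containing $L$ in its interior. Let $U$ be the intersection of $Q$ with a ball of small fixed radius, and suppose that $\psi_\kappa(U)$ meets $\psi_\iota(L)$. Follow a segment in $U$ from a point that $\psi_\kappa$ maps into $\psi_\iota(L)$. By (M2), as long as its image stays in $O_\iota$, it stays in the compact set $\psi_\iota(L')$. So it never leaves $O_\iota$, and $\psi_\kappa(U)\subset O_\iota$.

By (M1), at most $N$ summands are therefore nonzero on $\psi_\kappa(U)$. For each of them, $\rho_\iota\sim\rho_\kappa$ by (M3). By (M2) and the chain and product rules, its components in the chart $\kappa$ have $C^t(U)$ norm $\lesssim|w_\iota|_t$. Finally, the $C^t(U)$ norms over all such $U$ control the $C^t(Q)$ norm. $\blacksquare$

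The function $Z=\sum_\kappa(\zeta\circ\varphi_\kappa)^2$ satisfies $Z\ge1$ by (M1). By Lemma 1 for scalars and weight $0$, the functions $\pi_\kappa=\zeta/Z^\kappa$ are uniformly bounded in every $C^k$. Every tensor field satisfies
$$u=G(\zeta\pi_\kappa u^\kappa).\tag{11}$$

**Lemma 2.** *For $t\ge0$, the space $BC^{t,\vartheta}$ consists of the fields with $\|u\|_t<\infty$, and $\|\cdot\|_t$ is an equivalent norm.*

**Proof.** The metrics $g$ and $\rho_\kappa^{-2}g$ have the same Christoffel symbols. So (M3) gives
$$(\nabla^qu)^\kappa=\partial^qu^\kappa+\text{lower-order terms},\tag{12}$$
with coefficients uniformly bounded in every $C^k(Q)$. Also by (M3),
$$\rho^{\vartheta+q+\tau-\sigma}|\nabla^qu|_g\sim\rho_\kappa^\vartheta|(\nabla^qu)^\kappa|$$
at corresponding points. Induction on $q$ settles integer $t$.

Let $k<t<k+1$. We have $\|u\|_k\lesssim K(1,u)$. For $|\alpha|=k$, the mean value theorem applied to $w$ in any splitting $u=v+w$ gives
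$$\rho_\kappa^\vartheta|\partial^\alpha u^\kappa(x)-\partial^\alpha u^\kappa(x')|\lesssim K(|x-x'|,u).$$
Hence $\|u\|_t\lesssim\|u\|_{BC^{t,\vartheta}}$.

Conversely, suppose $\|u\|_t<\infty$. By (11) and (4), $u=\sum_ju_j$ with $u_j=G(\zeta\Delta_j^2(\pi_\kappa u^\kappa))$. Lemma 1 and (4) give $\|u_j\|_q\lesssim2^{j(q-t)}\|u\|_t$ for every integer $q\ge0$. Thus $u_j\in BC^{\infty,\vartheta}$ and the series converges in $bc^{k,\vartheta}$. Splitting it as in (5) gives $K(\delta,u)\lesssim\delta^{t-k}\|u\|_t$. $\blacksquare$

## 5. Proof of the theorem

**The local operators.** Define $A_\kappa$ by $(Au)^\kappa=A_\kappa u^\kappa$. By (12) and Lemma 2 for the $a_q$, the coefficients of $A_\kappa$ are uniformly bounded in $C^s(Q)$. By (M3), $\rho|\xi|_{g^*}$ is comparable to the Euclidean length of $\xi$ in each chart. The fibre norm is comparable to a scalar multiple of the Euclidean norm, so the norms of endomorphisms are comparable too. Hence (1) gives (7) uniformly in $\kappa$, the case $\xi=0$ being trivial. Let $P_\kappa$ be the operator that the Proposition provides for $A_\kappa$.

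By (12) and Lemma 2, the bilinear map $((a_q),u)\mapsto Au$ is bounded from $BC^{t,0}\times BC^{t+n,\vartheta}$ to $BC^{t,\vartheta}$ for every $t$. It therefore sends $BC^\infty$ pairs to $BC^{\infty,\vartheta}$. Taking closures shows that $A:\mathfrak F^{s+n,\vartheta}\to\mathfrak F^{s,\vartheta}$ is bounded for both choices of $\mathfrak F$.

**Existence.** For $\operatorname{Re}\lambda\ge1$, set
$$Rf=G(\zeta P_\kappa f_\kappa),\qquad f_\kappa=\pi_\kappa f^\kappa.$$
By (a) and Lemma 1, $\|Rf\|_{t+n}\lesssim\|f\|_t$ for every non-integer $t>0$. So $R$ preserves $BC^{\infty,\vartheta}$. It therefore maps $\mathfrak F^{s,\vartheta}$ into $\mathfrak F^{s+n,\vartheta}$, with norm bounded independently of $\lambda$.

By (11),
$$Sf:=(\lambda+A)Rf-f=G\big((\lambda+A_\kappa)(\zeta P_\kappa f_\kappa)-\zeta f_\kappa\big).$$
By (b) and Lemma 1, $\|Sf\|_s\lesssim\varepsilon(\lambda)\|f\|_s$. Choose $\omega\ge1$ so that $\|S\|\le\frac12$ for $\operatorname{Re}\lambda\ge\omega$. Then
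$$R(I+S)^{-1}:\mathfrak F^{s,\vartheta}\to\mathfrak F^{s+n,\vartheta}$$
is a right inverse of $\lambda+A$, bounded uniformly in $\lambda$.

**Uniqueness.** Suppose $u\in BC^{n,\vartheta}$ and $(\lambda+A)u=0$. By (11), Lemma 1 and (c),
$$\|u\|_n\lesssim\sup_\kappa\rho_\kappa^\vartheta|\zeta u^\kappa|_n\lesssim\varepsilon(\lambda)\|u\|_n.$$
After enlarging $\omega$, this forces $u=0$.

**Conclusion.** For $\operatorname{Re}\lambda\ge\omega$, the map $\lambda+A$ is thus an isomorphism, and $\|u\|_{s+n}\lesssim\|f\|_s$ when $f=(\lambda+A)u$. Then also
$$|\lambda|\,\|u\|_s=\|f-Au\|_s\lesssim\|f\|_s,$$
which proves (2). The space $bc^{s+n,\vartheta}$ contains $BC^{\infty,\vartheta}$, so it is dense in $bc^{s,\vartheta}$. Criterion (G) now gives $A\in\mathcal H(bc^{s+2l,\vartheta},bc^{s,\vartheta})$. $\blacksquare$
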